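# A short proof of the finite basis theorem for the semiring $B_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shaprynskiĭ's identity basis for the four-element additively idempotent semiring $B_0$. The words that provably lie above a given polynomial are the walks between two vertices of a directed graph, and two-colourings of this graph supply all the evaluations needed for completeness. Omitting one step gives his basis for the Brandt semiring $B_2$. We also show that empty variables must be allowed in one more identity than the arXiv statement of the $B_0$ theorem specifies.

## 1. Introduction

An *ai-semiring* is an algebra $(S,+,\cdot)$ in which $(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and multiplication distributes over addition. Let $X$ be a countably infinite set of letters, $X^+$ the set of nonempty words, and $X^*=X^+\cup\{1\}$, where $1$ is the empty word. Every term is equivalent to a *polynomial*, that is, a finite nonempty sum of nonempty words. As in [7], $p\le q$ abbreviates the identity $p+q\approx p$, so sums are greatest lower bounds.

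The semiring $B_2=\{0,e_{11},e_{12},e_{21},e_{22}\}$ consists of the $2\times2$ matrix units and the zero matrix. Multiplication is the matrix product. Addition is given by $a+a=a$ and $a+b=0$ for $a\ne b$. The subsemiring $B_2\setminus\{e_{21}\}$ is denoted by $B_0$.

Consider the identities

$$x^2\approx x^3,\tag{1}$$

$$x^2y^2\approx y^2x^2\approx xyx,\tag{2}$$

$$x+y^2\approx x^2y^2,\tag{3}$$

$$xy+x\approx xy^2,\qquad yx+x\approx y^2x,\tag{4}$$

$$xy+zy+zt\le xt,\tag{5}$$

$$x_1yz_1+x_2yz_2\le x_1yz_2.\tag{6}$$

**Convention.** In (6), any of $x_1,z_1,x_2,z_2$ may be empty, that is, deleted. In (5), variables may be empty provided that all four words remain nonempty. Thus (5) and (6) each stand for finitely many identities.

**Theorem.** *Within the variety of ai-semirings:*

**(a)** *Identities (1)–(6) form a basis for $B_0$. In fact, (5), (6) and $xyx\approx x^2y^2$ already form a basis.*

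**(b)** *Identities (5) and (6) form a basis for $B_2$.*

### Previous results

Jackson, Ren and Zhao [3, Problem 7.7(1)] asked whether $B_0$ and $B_2$ are finitely based. Both answers are due to Shaprynskiĭ.

The basis (1)–(6) for $B_0$ is the main theorem of [7]. Its proof has seven lemmas. It constructs a poset of "rare" letters, studies its maximal chains and antichains, and compares the structures attached to the two sides of an identity by a long case analysis.

Part (b) is the main theorem of [8]. Its proof has six lemmas. It generates an equivalence relation on the ends of letters and derives identities by three inductions, two of which split into cases along chains of generating pairs. The later classification of finitely based Brandt semirings [6] quotes this result. I know of no other proofs of (a) or (b).

The arXiv text of [7] allows empty variables only in (6). The later paper [8] allows them in both (5) and (6), and describes both as part of the basis for $B_0$. We follow [8], and this is necessary: **if empty variables are forbidden in (5), then (1)–(6) is not a basis for $B_0$.** All comments on the wording and proof of [7] refer to the arXiv text, which I have not compared with the journal version.

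### What is new

The main contribution is the proof in Section 2. It gives both bases from one elementary lemma about sets of words and uses no result from the literature. Instead of attaching an invariant to a polynomial and then constructing derivations, we build a graph from the set of words that are *already derivable*. The only derivations left are single applications of (5), (6) and $xyx\approx x^2y^2$.

Section 3 is not needed for the Theorem. It gives a four-element counterexample to the narrow reading of (5) and determines exactly which instances that reading lacks.

Several ingredients are borrowed. The graph is a variant of the Myhill–Nerode automaton [4]. Apart from the treatment of the empty word, condition (R) below is Angluin's zero-reversibility [1], and (C) is the familiar exchange property of local languages. Evaluating letters by colouring their ends is standard for $B_2$; see [5, 8]. Identity (5) is attributed in [8] to Garvac'kiĭ [2].

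## 2. Proof of the Theorem

### 2.1. The identities hold

For a word $w$, the inequality $p\le w$ holds in $B_2$ or $B_0$ precisely when every evaluation that gives all summands of $p$ the same value $e_{ij}$ also gives $w$ that value.

Regard $e_{ij}$ as the partial injection $i\mapsto j$ of $\{1,2\}$, acting on the right. Regard $0$ as the empty map and a deleted variable as the identity map. A nonempty word has value $e_{ij}$ if and only if it sends $i$ to $j$.

If $xy$, $zy$ and $zt$ send $i$ to $j$, then $ix=iz$ because $y$ is injective, so $ixt=izt=j$. If $x_1yz_1$ and $x_2yz_2$ send $i$ to $j$, write $y=e_{kl}$. Then $ix_1=k$ and $lz_2=j$, so $ix_1yz_2=j$. Hence (5) and (6) hold in $B_2$, and therefore in $B_0$.

In $B_0$, each term in (1)–(4) equals $x$ in the case listed below and equals $0$ otherwise:

- in (1), when $x\in\{e_{11},e_{22}\}$;
- in (2) and (3), when $x=y\in\{e_{11},e_{22}\}$;
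- in (4), when $x=e_{ij}$ and $y=e_{jj}$ (first identity) or $y=e_{ii}$ (second identity).

So (1)–(4) hold in $B_0$.

### 2.2. Sets of words that are sets of walks

Our directed graphs may have loops and parallel edges. Their edges are distinct letters, so a walk is a word.

**Lemma.** *Let $L\subseteq X^+$ be nonempty. Suppose that, for all $u,u',v,v'\in X^*$ and $a\in X$,*

$$uv,\ u'v,\ u'v'\in L\ \text{ and }\ uv'\ne1\quad\Longrightarrow\quad uv'\in L,\tag{R}$$

$$uav,\ u'av'\in L\quad\Longrightarrow\quad uav'\in L.\tag{C}$$

*Then there is a directed graph, whose edges are the letters occurring in $L$, with vertices $\sigma,\tau$ such that $L$ is the set of nonempty walks from $\sigma$ to $\tau$.*

*Proof.* The vertices are the sets $[u]=\{v\in X^+: uv\in L\}$ for $u\in X^*$. By (R),

$$uv,\ u'v\in L\ \text{ for some } v\in X^*\quad\Longrightarrow\quad [u]=[u'].\tag{$*$}$$

Whenever $uav\in L$ with $a\in X$, let $a$ be an edge from $[u]$ to $[ua]$. Its ends depend only on $a$. Indeed, if also $u'av'\in L$, then $uav'\in L$ by (C), and $(*)$ gives $[u]=[u']$ and $[ua]=[u'a]$.

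Fix $w_0\in L$, and put $\sigma=[1]$ and $\tau=[w_0]$. By construction, every $w\in L$ is a walk from $\sigma$ to $[w]$. Moreover, $[w]=\tau$ by $(*)$ with $v=1$.

For the converse, we show by induction that every walk $u$ from $\sigma$ ends at $[u]$ and is a prefix of a word in $L$. This is clear for the empty walk. Suppose it holds for $u$, and extend this walk by an edge $a$. Choose $u'av\in L$. Both $[u]$ and $[u']$ are the initial vertex of $a$, so $av\in[u']=[u]$. Thus $uav\in L$, and $a$ ends at $[ua]$, as required.

Now let $w$ be a nonempty walk from $\sigma$ to $\tau$. Then $[w]=[w_0]$, and $wv\in L$ for some $v\in X^*$. If $v=1$, we are done. Otherwise $v\in[w]=[w_0]$, so $wv,\ w_0v,\ w_0\in L$, and (R) gives $w\in L$. ∎

### 2.3. The identities are complete

Let $\Delta$ consist of the ai-semiring axioms, (5), (6) and $xyx\approx x^2y^2$. An identity $p\approx q$ is equivalent to the inequalities $p\le w$ for the summands $w$ of $q$, together with $q\le w$ for the summands $w$ of $p$. So suppose that $B_0$ satisfies $p\le w$, where $w$ is a nonempty word. We must show that $w$ belongs to

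$$L=\{u\in X^+ : \Delta\text{ implies } p\le u\}.$$

This set contains the summands of $p$. It satisfies (R) by (5) and (C) by (6). Take the graph and the vertices $\sigma,\tau$ given by the Lemma.

**Step 1: vertices reachable from each other are equal.** Otherwise there is a closed walk $az$ whose first edge $a$ is not a loop. In particular, $z\ne1$. Choose $uav\in L$. Then $uazav$ is also a walk from $\sigma$ to $\tau$, so it belongs to $L$. The identity $xyx\approx x^2y^2$ gives $ua^2z^2v\in L$. Hence $aa$ is a walk and $a$ is a loop, a contradiction.

**Step 2: $w$ is a walk from $\sigma$ to $\tau$.** Fix a vertex $\gamma$. Give a vertex $\delta$ the colour $h(\delta)=2$ if it is reachable from $\gamma$, possibly by the empty walk, and the colour $h(\delta)=1$ otherwise.

Assign to each edge $\alpha\to\beta$ the value $e_{h(\alpha)h(\beta)}$, and to every other letter the value $0$. No edge leads from colour $2$ to colour $1$, so all these values lie in $B_0$. Every summand of $p$ is a walk from $\sigma$ to $\tau$, and so has value $e_{h(\sigma)h(\tau)}$. Since $B_0$ satisfies $p\le w$, the word $w=a_1\cdots a_n$ has this value too. Consequently each $a_i$ is an edge, say $\alpha_i\to\beta_i$, and the two vertices in each of the pairs

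$$(\sigma,\alpha_1),\ (\beta_1,\alpha_2),\ \dots,\ (\beta_{n-1},\alpha_n),\ (\beta_n,\tau)$$

have the same colour.

This holds for every $\gamma$. Taking $\gamma$ to be each member of a pair in turn, we see that its two members are reachable from each other. By Step 1 they are equal. Thus $w$ is a walk from $\sigma$ to $\tau$, so $w\in L$. Together with Section 2.1, this proves (a).

For (b), replace $B_0$ by $B_2$, remove $xyx\approx x^2y^2$ from $\Delta$, and omit Step 1. In Step 2, give colour $2$ to $\gamma$ alone. The evaluation takes values in $B_2$, and choosing $\gamma$ in a pair shows at once that its two members are equal. ∎

## 3. Empty variables are needed in (5)

Let $\Sigma^-$ be the system (1)–(6) with empty variables allowed in (6) only. Deleting $z$ or $y$ from (5) gives, respectively,

$$xy+y+t\le xt,\tag{7}$$

$$x+z+zt\le xt.\tag{8}$$

Both hold in $B_0$ by Section 2.1.

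**Proposition.** *The system $\Sigma^-$ together with (7) and (8) is a basis for $B_0$, and neither (7) nor (8) can be omitted. In particular, $\Sigma^-$ is not a basis for $B_0$.*

*Proof.* Reversing all products preserves $\Sigma^-$ up to equivalence and interchanges (7) and (8).

*Sufficiency.* By the Theorem, it is enough to derive the remaining instances of (5). Deleting both $x$ and $z$, or both $y$ and $t$, gives a trivial inequality. The instance with only $x$ deleted follows from (4), (6) and (4):

$$y+zy+zt\ \approx\ z^2y+zt\ \le\ z^2t\ \approx\ zt+t\ \le\ t.$$

The instance with only $t$ deleted is its reversal. No other deletions are allowed.

*Necessity.* By symmetry, it is enough to find an ai-semiring that satisfies $\Sigma^-$ and (8) but not (7).

Put $e=e_{11}$ and $a=e_{12}$, so that $T=\{0,e,a\}$ is a subsemiring of $B_0$. Let $M=T\cup\{b\}$, with addition the meet in the order generated by $0<b<a$ and $0<e$. The map $\rho\colon M\to T$ that fixes $T$ and sends $b$ to $0$ preserves addition. Hence the rule $xy=\rho(x)\rho(y)$ makes $M$ an ai-semiring and $\rho$ a homomorphism. The only nonzero products in $M$ are $ee=e$ and $ea=a$.

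Inequality (7) fails at $x=e$, $y=a$, $t=b$. Its left side is $ea+a+b=b$, its right side is $eb=0$, and $b\not\le0$.

Since $\rho$ identifies only $b$ and $0$, an identity of $B_0$ can fail in $M$ only when one of its sides takes the value $b$. No product equals $b$, and every product involving $b$ is $0$. So a polynomial can take the value $b$ only if some summand is a single variable that has value $b$ and occurs in no longer summand.

Write the members of $\Sigma^-$ and (8) as equations. A summand that is a single variable occurring in no longer summand appears in just three places:

- In (6) with $x_1,z_1,x_2,z_2$ all empty. This identity is trivial.
- In $x+y^2$ in (3). Here $y^2\in\{0,e\}$, so the sum is not $b$.
- In $x+z+zt$ in (8). Here $z+zt\in\{0,e\}$, so the sum is not $b$.

Thus $M$ satisfies $\Sigma^-$ and (8). ∎

The gap in the arXiv proof in [7] is in Case 2 of Lemma 6(3). That case assumes that exactly one of two letters is rare, but the argument treats both as rare.

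## References

1. D. Angluin, *Inference of reversible languages*, J. ACM **29** (1982), 741–765.
2. V. S. Garvac'kiĭ, *∩-semigroups of transformations*, in: Theory of Semigroups and its Applications 2, Izdat. Saratov. Univ., Saratov, 1971, 2–13 (in Russian).
3. M. Jackson, M. Ren, X. Zhao, *Nonfinitely based ai-semirings with finitely based semigroup reducts*, J. Algebra **611** (2022), 211–245.
4. A. Nerode, *Linear automaton transformations*, Proc. Amer. Math. Soc. **9** (1958), 541–544.
5. N. R. Reilly, *The interval $[\mathbf B_2,\mathbf{NB}_2]$ in the lattice of Rees–Sushkevich varieties*, Algebra Universalis **59** (2008), 345–363.
6. X. Shao, M. Yue, *Finite bases for Brandt semirings and naturally semilattice-ordered inverse semigroups*, arXiv:2610.12014 (2026).
7. V. Yu. Shaprynskiĭ, *Semiring identities in the semigroup $B_0$*, arXiv:2305.17466 (2023); Semigroup Forum **109** (2024), 693–705.
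8. V. Yu. Shaprynskiĭ, *Semiring identities in the semigroup $B_2$*, arXiv:2604.01706 (2026).
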